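\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1}} }{\hfill$\Box$\bigskip}
\newcommand{\js}{\mathrm{js}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\widehat{d}}

\begin{document}

\title{Sharp bounds on joints in graphs of large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every graph of order $n$ and minimum degree at least $2n/3$,
other than the $3$-partite Tur\'{a}n graph, has an edge lying in at least
$7n^{2}/216$ cliques of order $4$. Equality holds precisely for the balanced
blow-ups of $K_{4}\times K_{9}$. For every large $r$ we also solve the
corresponding problem for $(r+1)$-cliques in $(r+1)$-colourable graphs: the
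minimum is attained by the blow-ups of $K_{r+1}\times K_{r^{2}}$, and is
$(\ee^{-3/2}+o(1))(n/r)^{r-1}$. For large $r$ the answer becomes smaller if
minimum degree is replaced by average degree.\medskip

\textbf{Keywords: }\textit{joint; jointsize; book; minimum degree; Tur\'{a}n
graph; product of complete graphs}
\end{abstract}

\section*{Introduction}

Our notation is that of \cite{Bol98}: thus $\Gamma(v)$ is the neighbourhood of
a vertex $v$, $\delta(G)$ is the minimum degree of $G$, and $T_{r}(n)$ is the
Tur\'{a}n graph with $r$ classes, $n$ vertices and $t_{r}(n)$ edges. A family
of $r$-cliques with a common edge is an $r$\emph{-joint}, and $\js_{r}(G)$ is
the largest number of cliques in an $r$-joint of $G$.

Erd\H{o}s \cite{Erd69} showed that if $n$ is large and $G$ has $n$ vertices and
more than $t_{r}(n)$ edges, then $\js_{r+1}(G)\geq n^{r-1}/(10r)^{6r}$.
Bollob\'{a}s and Nikiforov \cite{BoNi08} raised this bound to
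$n^{r-1}/r^{r+5}$. In \cite{BoNi11} they treated graphs with as many
$s$-cliques as $T_{r}(n)$, and asked for the best coefficient of $n^{r-1}$. For
$r=2$ the answer is given by a theorem of Edwards \cite{Edw77} and of
Khad\v{z}iivanov and Nikiforov \cite{KhNi79}.\medskip

\emph{If $G$ has order $n$ and more than $n^{2}/4$ edges, then
$\js_{3}(G)\geq n/6$, and the constant $1/6$ is best possible.}\medskip

For $r\geq3$ we have found no exact value in the literature, even for regular
graphs. The closest result is due to Conlon, Fox and Sudakov \cite{CFS20}, who
determined the best coefficient, $((r-1)/r^{2})^{r-1}$, for graphs that have
only $o(n^{r+1})$ cliques of order $r+1$.

In this paper we obtain exact bounds under the condition
$\delta(G)\geq(1-1/r)n$. Recall that the product $K_{a}\times K_{b}$ has vertex
set $[a]\times[b]$, two pairs being adjacent if they differ in both
coordinates. Such products have been used before as examples for books, see
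\cite{BoNi05}. If $r^{2}(r+1)$ divides $n$, let $P_{r}(n)$ be obtained from
$K_{r+1}\times K_{r^{2}}$ by replacing each vertex with $n/(r^{2}(r+1))$
independent copies. This graph is $(r+1)$-colourable and $(1-1/r)n$-regular,
and each of its edges is in exactly $J_{r}(n/r)^{r-1}$ cliques of order $r+1$,
where
\[
J_{r}=\prod_{i=2}^{r}\frac{r^{2}-i}{r(r+1)}.
\]
Note that $J_{2}=1/3$, which gives the value $n/6$ above, that $J_{3}=7/24$,
and that $J_{r}\rightarrow\ee^{-3/2}=0.2231\ldots$ as $r\rightarrow\infty$. Our
first theorem settles the case $r=3$ for every $n$.

\begin{theorem}
\label{th1}Let $G$ be a graph of order $n$ with $\delta(G)\geq2n/3$. Then
\[
\js_{4}(G)>\frac{7n^{2}}{216}
\]
unless $G=T_{3}(n)$ or $G=P_{3}(n)$. For $G=P_{3}(n)$ the two sides are equal.
\end{theorem}

A graph $G\neq T_{r}(n)$ with $\delta(G)\geq(1-1/r)n$ contains $K_{r+1}$, so
its chromatic number is at least $r+1$. When it is exactly $r+1$, we can show
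that $P_{r}(n)$ is extremal for all but finitely many $r$.

\begin{theorem}
\label{th2}There is an $r_{0}$ with the following property. If $r\geq r_{0}$
and $G$ is an $(r+1)$-colourable graph of order $n$ with
$\delta(G)\geq(1-1/r)n$, then
\begin{equation}
\js_{r+1}(G)\geq J_{r}\left(\frac{n}{r}\right)^{r-1}\label{main}
\end{equation}
unless $G=T_{r}(n)$. Equality holds for $G=P_{r}(n)$.
\end{theorem}

For $r=2$ the constant is the same whether one bounds the minimum degree or the
number of edges. For large $r$ this is no longer so in Theorem \ref{th2}, since
$0.22<\ee^{-3/2}$.

\begin{theorem}
\label{th3}If $r$ is sufficiently large and $n>n_{0}(r)$, then there is an
$(r+1)$-colourable graph $G$ of order $n$ with more than $t_{r}(n)$ edges and
$\js_{r+1}(G)<0.22\,(n/r)^{r-1}$.
\end{theorem}

Let us be clear about what is left open. The question in \cite{BoNi11} places
no condition on individual degrees. Theorem \ref{th1} answers its first open
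case, $r=3$ and $s=2$, for graphs satisfying our degree condition, and in
particular for regular graphs. For arbitrary graphs we obtain only upper bounds
on the constant. Also, we have not been able to remove colourability from
Theorem \ref{th2}.

Both lower bounds are proved by averaging over the edges with suitable weights.
The idea of weighting an edge by its common non-neighbours comes from the proof
of the $n/6$ theorem in \cite{BoNi05}. Sorting the vertices by their number of
neighbours in a clique is also the starting point of Lo's work \cite{Lo12} on
cliques and minimum degree.

\section*{Preliminary results}

We need three known results and four lemmas; the lemmas are proved in the next
section. The first result is the theorem of Andr\'{a}sfai, Erd\H{o}s and
S\'{o}s \cite{AES74}.

\begin{fact}
\label{aes}A triangle-free graph of order $n$ and minimum degree greater than
$2n/5$ is bipartite.
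\end{fact}

The second is Finner's form of H\"{o}lder's inequality \cite{Fin92}.

\begin{fact}
\label{fin}Let $(t_{v})_{v\in V}$ be finitely many independent random
variables. For each $f$ in a family of non-empty subsets of $V$, let
$F_{f}\geq0$ be a function of $(t_{v})_{v\in f}$ and let $w_{f}>0$. If
$\sum_{f\ni v}w_{f}\leq1$ for every $v$, then
$\E\prod_{f}F_{f}^{w_{f}}\leq\prod_{f}(\E F_{f})^{w_{f}}$.
\end{fact}

The third is Burkholder's square function inequality \cite{Bur73}, combined
with Minkowski's inequality.

\begin{fact}
\label{bur}There is an absolute constant $C$ such that every finite martingale
difference sequence $(D_{i})$ satisfies
$\Vert\sum D_{i}\Vert_{4}^{2}\leq C\sum\Vert D_{i}\Vert_{4}^{2}$.
\end{fact}

Theorem \ref{th1} rests on the following inequality, in which
$\varphi(y)=\max\{y-1/16,0\}$.

\begin{lemma}
\label{le1}Let $y_{1},y_{2},y_{3}\geq c\geq0$, let $Y=y_{1}+y_{2}+y_{3}$, and
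let $z\geq Y-c$. Then
\begin{equation}
\sum_{i=1}^{3}\varphi(y_{i})\left(z-\frac{7}{12(1+y_{i})}\right)\geq\frac{5}
{7}\,z\left(Y-\frac{3}{2}c-\frac{1}{2}\right).\label{tri}
\end{equation}
If equality holds, then either $y_{1}=y_{2}=y_{3}=z=0$, or
$y_{1}=y_{2}=y_{3}=1/6$, $c=0$ and $z=1/2$.
\end{lemma}

Theorem \ref{th2} will be reduced to an extremal problem on a single clique.
Let $r\geq2$, and let $p$ be a probability distribution on the edges of
$K_{r+1}$. Write $p(S)$ for the total weight of the edges inside a vertex set
$S$, and put
\[
d_{v}=\sum_{f\ni v}p_{f},\qquad\Delta=\max_{v}d_{v}.
\]
Thus $\sum d_{v}=2$. For an edge $e$ with $p_{e}>0$, define
\[
Z_{e}(p)=\sum\prod_{i=2}^{r}\frac{1}{r-i+p(S_{i})},
\]
where the sum is over the $(r-1)!$ chains
$e=S_{2}\subset S_{3}\subset\cdots\subset S_{r+1}$ with $|S_{i}|=i$. Finally,
let
\[
\Psi(p)=\sum_{e:\,p_{e}>0}p_{e}Z_{e}(p).
\]
If $p$ is uniform, then
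\[
r-i+p(S_{i})=r-i+\frac{i(i-1)}{r(r+1)}=\frac{(r+1-i)(r^{2}-i)}{r(r+1)},
\]
and so $Z_{e}(p)=\Psi(p)=1/J_{r}$. We wish to show that this is the largest
value of $\Psi$. The first step is to write $Z_{e}$ as an expectation.

\begin{lemma}
\label{le2}Let $p_{e}>0$. Put $t_{v}=0$ for $v\in e$, and let the other $t_{v}$
be independent exponential random variables of mean $1$. For each edge $f$ let
$M_{f}=\max_{v\in f}t_{v}$. Then
\begin{equation}
Z_{e}(p)=\E\exp\Big(\sum_{f}p_{f}M_{f}\Big)\leq\frac{2}{p_{e}(1+p_{e})}.
\label{exp}
\end{equation}
\end{lemma}

The upper bound in (\ref{exp}) corresponds to the bound of Lo \cite{Lo12} on
the number of cliques of the largest order forced by a given minimum degree.
The last two lemmas deal with small and large $\Delta$.

\begin{lemma}
\label{le3}There is an absolute constant $\Delta_{0}>0$ such that
$\Psi(p)\leq1/J_{r}$ whenever $\Delta\leq\Delta_{0}$.
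\end{lemma}

\begin{lemma}
\label{le4}If $p_{f}\leq0.35$ for every edge $f$, then
$\Psi(p)\leq\ee^{3/2}(1-\Delta^{3}/30000)$.
\end{lemma}

\section*{Proofs}

We take the four lemmas in turn, and then the three theorems.\medskip

\begin{proof}[Proof of Lemma \ref{le1}.]
Let $D$ be seven times the difference of the two sides of (\ref{tri}). Call
$y_{i}$ \emph{large} if $y_{i}>1/16$. Let $l$ be the number of large $y_{i}$,
and let $w$ be their sum. Expanding, we find that
\[
D=zL-\frac{49}{12}\sum_{i=1}^{3}\frac{\varphi(y_{i})}{1+y_{i}},\qquad
L=2w+\frac{5}{2}-\frac{7l}{16}-5(Y-w)+\frac{15}{2}c.
\]
Since $Y-w\leq(3-l)/16$, we have $L>0$. If $l=0$, then $D=zL\geq0$, and $D=0$
forces $z=0$ and hence $Y=0$.

Let $l\geq1$. The identity
\begin{equation}
\frac{49}{12}\cdot\frac{y-1/16}{1+y}=\frac{51}{16}y-\frac{1}{6}-\frac{51}
{16}\cdot\frac{(y-1/6)^{2}}{1+y}\label{tan}
\end{equation}
gives
\[
D\geq(Y-c)L-\frac{51}{16}w+\frac{l}{6}.
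\]

If $l=3$, the right-hand side is
\[
(w-c)\left(2w+\frac{19}{16}+\frac{15}{2}c\right)-\frac{51}{16}w+\frac{1}{2},
\]
a concave function of $c\in[0,w/3]$. At $c=0$ it equals $2(w-1/2)^{2}$, and at
$c=w/3$ it equals $3w^{2}-\frac{115}{48}w+\frac{1}{2}$, which has negative
discriminant. Hence $D\geq0$. Equality requires $c=0$ and $z=w=1/2$, and by
(\ref{tan}) also $y_{1}=y_{2}=y_{3}=1/6$.

If $l\in\{1,2\}$, put $x=Y-w-c$, so that $0\leq x\leq(3-l)/16$. Then
\[
D\geq(w+x)\left(2w+\frac{5}{2}-\frac{7l}{16}-5x\right)-\frac{51}{16}w+\frac
{l}{6}.
\]
This is concave in $x$, and its values at the two ends of the range are
\begin{align*}
&2w^{2}-\tfrac{9}{8}w+\tfrac{1}{6}\quad\text{and}\quad2w^{2}-\tfrac{3}
{2}w+\tfrac{133}{384}&&\text{if }l=1,\\
&2w^{2}-\tfrac{25}{16}w+\tfrac{1}{3}\quad\text{and}\quad2w^{2}-\tfrac{7}
{4}w+\tfrac{319}{768}&&\text{if }l=2.
\end{align*}
All four quadratics have negative discriminant, so $D>0$.
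\end{proof}

\begin{proof}[Proof of Lemma \ref{le2}.]
The expectation is the integral of $\exp(-\sum t_{v}+\sum p_{f}M_{f})$ over the
positive orthant. Split the orthant according to the order of the $t_{v}$. In
the region corresponding to a chain $(S_{i})$, take as new variables the gaps
$s_{2},\ldots,s_{r}$, where $s_{i}$ is the difference between the $(i+1)$st and
the $i$th smallest of the $r+1$ numbers $t_{v}$. The coefficient of $s_{i}$ in
the exponent is
\[
-(r+1-i)+(1-p(S_{i}))=-(r-i+p(S_{i})).
\]
Integrating, we obtain the identity in (\ref{exp}).

The inequality is trivial if $p_{e}=1$. Otherwise put $a=1-p_{e}$. As
$M_{e}=0$, convexity gives
\[
Z_{e}(p)\leq\sum_{f\neq e}\frac{p_{f}}{a}\,\E\,\ee^{aM_{f}}\leq\E\,\ee
^{a\max\{t,t^{\prime}\}}=\frac{2}{(2-a)(1-a)},
\]
where $t$ and $t^{\prime}$ are independent exponential variables of mean $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le3}.]
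Throughout this proof, $o(1)$ refers to $\Delta\rightarrow0$, and all estimates
are uniform in $r$, $p$ and the edge $e$. Put
\[
\xi_{f}=p_{f}-\binom{r+1}{2}^{-1},\qquad\zeta_{v}=d_{v}-\frac{2}{r+1},\qquad
Q=\sum_{f}\xi_{f}^{2}+\sum_{v}\zeta_{v}^{2}.
\]
Fix $e=uv$ with $p_{e}>0$. In the notation of Lemma \ref{le2}, let
$Y=\sum p_{f}M_{f}$, let $Y_{0}$ be the same sum for the uniform distribution,
and put
\[
X=Y-Y_{0}=\sum_{f}\xi_{f}M_{f},\qquad\rho=\frac{\ee^{Y_{0}}}{\E\,\ee^{Y_{0}}}.
\]
Since $\E\,\ee^{Y_{0}}=1/J_{r}$, we have
\begin{equation}
J_{r}Z_{e}(p)=\E\,\rho\,\ee^{X}\leq1+\E\,\rho X+\frac{1}{2}\,\E\,\rho
\,\ee^{|X|}X^{2}.\label{tay}
\end{equation}

First we show that
\begin{equation}
\Vert\rho-1\Vert_{2}=o(1)\qquad\text{and}\qquad\Vert\rho\,\ee^{|X|}-1\Vert
_{2}=o(1).\label{one}
\end{equation}
We have $\E Y=3/2-O(\Delta)$. Also $Y$ is $d_{w}$-Lipschitz in $t_{w}$, so its
variance is at most $\sum d_{w}^{2}\leq2\Delta$ by the Efron--Stein inequality.
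Finally, $0\leq Y\leq\sum d_{w}t_{w}$, so
$\E\,\ee^{12Y}\leq\prod(1-12d_{w})^{-1}\leq\ee^{48}$ when $\Delta\leq1/24$. The
same estimates hold for $Y_{0}$, since $2/(r+1)\leq\Delta$. Hence $\rho$ and
$\rho\,\ee^{|X|}$ tend to $1$ in probability. Both are at most
$\ee^{Y+2Y_{0}}$, which is bounded in $L^{4}$, and (\ref{one}) follows.

Now consider the linear term in (\ref{tay}). By symmetry, $\E\,\rho M_{f}$
takes one value $m_{1}$ on the edges $f$ meeting $e$ in one vertex, and one
value $m_{2}$ on the edges disjoint from $e$. By (\ref{one}), $m_{1}=1+o(1)$
and $m_{2}=3/2+o(1)$. As $\sum\xi_{f}=0$,
\[
\E\,\rho X=-(m_{2}-m_{1})(\zeta_{u}+\zeta_{v})-(2m_{1}-m_{2})\xi_{e}.
\]
Since $\sum_{uv}p_{uv}(\zeta_{u}+\zeta_{v})=\sum\zeta_{v}^{2}$ and
$\sum p_{e}\xi_{e}=\sum\xi_{e}^{2}$, we obtain
\begin{equation}
\sum_{e}p_{e}\,\E\,\rho X=-\left(\frac{1}{2}+o(1)\right)Q.\label{lin}
\end{equation}

For the quadratic term, let $\psi(t)=t+\ee^{-t}-3/2$. For an edge $f=ab$
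disjoint from $e$, write
\[
M_{f}=\frac{3}{2}+\psi(t_{a})+\psi(t_{b})+R_{f}.
\]
Then $\psi(t_{a})$ has mean $0$ and variance $7/12$. Furthermore, $R_{f}$ has
variance $1/12$, and has conditional mean $0$ given either $t_{a}$ or $t_{b}$.
Substituting, we get $X=X_{1}+X_{2}$, where
\begin{align*}
X_{1} &=\sum_{w\notin e}\zeta_{w}\psi(t_{w})+\sum_{f\cap e=\emptyset}\xi
_{f}R_{f},\\
X_{2} &=-\frac{1}{2}(\zeta_{u}+\zeta_{v}+\xi_{e})-\sum_{w\notin e}(\xi
_{uw}+\xi_{vw})\left(\ee^{-t_{w}}-\frac{1}{2}\right).
\end{align*}
The terms of $X_{1}$ are orthogonal, so $\E X_{1}^{2}\leq7Q/12$. Since the
edges at any vertex have total weight at most $\Delta$, we have
$\sum_{e}p_{e}\E X_{2}^{2}=O(\Delta Q)$. Therefore
\[
\sum_{e}p_{e}\,\E X^{2}\leq\left(\frac{7}{12}+o(1)\right)Q.
\]
Apply Fact \ref{bur} once to each sum over $w$. Apply it twice to the sum over
$f$, first over the larger end of $f$ in a fixed order and then over the
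smaller. This gives $\Vert X\Vert_{4}^{2}=O(Q)$. So, by (\ref{one}) and the
Cauchy--Schwarz inequality, $\E\,\rho\,\ee^{|X|}X^{2}=\E X^{2}+o(1)Q$. Together
with (\ref{tay}) and (\ref{lin}), this yields
\[
J_{r}\Psi(p)\leq1-\left(\frac{1}{2}-\frac{7}{24}-o(1)\right)Q,
\]
which is at most $1$ if $\Delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le4}.]
Each term of $\Psi$ is continuous where $p_{e}>0$. So, by mixing $p$ with a
small multiple of the uniform distribution and passing to the limit, we may
assume that all $p_{f}$ are positive. Then $0<d_{v}<1$ for every $v$.

Fix $e=uv$. In the notation of Lemma \ref{le2},
\[
\sum_{f}p_{f}M_{f}=\sum_{w\notin e}d_{w}t_{w}-\sum_{f\cap e=\emptyset}
p_{f}\min_{w\in f}t_{w}.
\]
Absorbing the first sum into the densities, we obtain
\[
Z_{e}(p)=\prod_{w\notin e}\frac{1}{1-d_{w}}\cdot\E^{\prime}\prod_{f\cap
e=\emptyset}\exp\Big(-p_{f}\min_{w\in f}t_{w}\Big),
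\]
where under $\E^{\prime}$ the $t_{w}$ are independent and exponential with
rates $1-d_{w}$. For $f=ab$ put $D_{f}=d_{a}+d_{b}$. Then $\min\{t_{a},t_{b}\}$
has rate $2-D_{f}$, so
\[
\E^{\prime}\exp(-D_{f}\min\{t_{a},t_{b}\})=1-D_{f}/2\leq\ee^{-D_{f}/2}.
\]
By Fact \ref{fin} with $w_{f}=p_{f}/D_{f}$, the expectation of the product is
at most $\exp(-(1-d_{u}-d_{v}+p_{e})/2)$. Putting
\[
g(d)=(1-d)\ee^{d/2}\leq1\qquad\text{and}\qquad\lambda(d)=\frac{\ee^{-d}}
{1-d}\geq1,
\]
and recalling that $\sum d_{w}=2$, we arrive at
\begin{equation}
Z_{e}(p)\leq\ee^{3/2}\,g(d_{u})\,g(d_{v})\,\ee^{-p_{e}/2}\prod_{w}
\lambda(d_{w}).\label{zb}
\end{equation}

We shall remove the factors in (\ref{zb}) one vertex at a time. Label the
vertices so that $d_{1}\geq\cdots\geq d_{r+1}$. For $0\leq i\leq r+1$, let
$g_{v}^{(i)}=g(d_{v})$ if $v>i$, and $g_{v}^{(i)}=1$ otherwise. Let
$\theta_{uv}^{(i)}=\ee^{-p_{uv}/2}$ if $u,v>i$, and $\theta_{uv}^{(i)}=1$
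otherwise. Define
\[
F_{i}=\prod_{w>i}\lambda(d_{w})\cdot\sum_{uv}p_{uv}\,g_{u}^{(i)}g_{v}
^{(i)}\theta_{uv}^{(i)}.
\]
Then $\Psi(p)\leq\ee^{3/2}F_{0}$ and $F_{r+1}=1$. It suffices to show that
$F_{i}\geq F_{i-1}$ for all $i$, and that $F_{1}-F_{0}\geq\Delta^{3}/30000$.

Fix $i\geq1$. Write $m=d_{i}$ and $g_{v}=g_{v}^{(i)}$, and put
\[
\xi_{v}=\frac{1-\theta_{iv}^{(i-1)}}{\ee^{m/2}-1},\qquad N=\frac{1}{1-m}
\sum_{uv\not\ni i}p_{uv}\,g_{u}g_{v}\theta_{uv}^{(i)},
\]
\[
A=1-(1-m)\ee^{m},\qquad B=m\,\ee^{m/2}(\ee^{m/2}-1).
\]
Since $\lambda(m)g(m)=\ee^{-m/2}$, we have
\begin{equation}
F_{i}-F_{i-1}=\ee^{-m}\prod_{w>i}\lambda(d_{w})\cdot\Big(\frac{B}{m}
\sum_{v\neq i}p_{iv}g_{v}(1+\xi_{v})-AN\Big).\label{step}
\end{equation}
Note that $B-A=2\ee^{m/2}(\sinh(m/2)-m/2)\geq\ee^{m/2}m^{3}/24$, and that
$m^{2}/2\leq B\leq0.65\,\ee^{m/2}m^{2}$. Hence
\begin{equation}
\frac{A}{B}\leq1-\frac{m}{15.6}=\eta-\frac{m}{624},\qquad\text{where }
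\eta=1-\frac{m}{16}.\label{ab}
\end{equation}
Also, if $v>i$, then $2d_{v}\leq d_{v}+d_{i}\leq1+p_{iv}\leq1.35$. Hence
$g_{v}\geq g(0.675)>3/7$ for every $v\neq i$.\medskip

\textbf{Claim.} \emph{We have
$\sum_{v\neq i}p_{iv}g_{v}(1+\xi_{v})\geq m\eta N$.}\medskip

Assume the Claim. Then (\ref{step}) and (\ref{ab}) give
$F_{i}-F_{i-1}\geq\ee^{-m}BmN/624$. As $N\geq(3/7)^{2}\ee^{-0.175}>1/7$, this
is at least $m^{3}/30000$, and the lemma follows.\medskip

\textbf{Proof of the Claim.} From $g_{u}g_{v}\leq(g_{u}^{2}+g_{v}^{2})/2$ and
$(1-g_{v}^{2})/2\geq5(1-g_{v})/7$ we get
\[
N\leq1-\frac{5}{7(1-m)}\sum_{v\neq i}(d_{v}-p_{iv})(1-g_{v}).
\]
As $\sum_{v}p_{iv}=m$, it is enough to prove that, for every $v\neq i$,
\[
p_{iv}\big(g_{v}(1+\xi_{v})-\eta\big)+\frac{5m\eta}{7(1-m)}(d_{v}
-p_{iv})(1-g_{v})\geq0.
\]
This is clear if $v<i$, since then $g_{v}=1$. Let $v>i$. Write $c=p_{iv}$,
$d=d_{v}$ and $\xi=\xi_{v}$, and define $\alpha$, $\beta$ and $x\geq0$ by
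\[
\alpha=\frac{7(1-m)}{5m},\qquad\beta=\frac{1}{g(d)}-1,\qquad d=c(1+\alpha x).
\]
After division by $c\,\eta\,g(d)$, the required inequality becomes
$\beta(1-x)\leq(1+\xi)/\eta-1$. Thus we may assume that $x<1$, and it suffices
to show that
\begin{equation}
\beta(1-x)\leq\xi+\frac{m}{16}.\label{goal}
\end{equation}
We shall use the bounds
\[
\beta\leq\frac{d(1+d/4)}{2(1-d)},\qquad\xi\geq\frac{c}{m}\left(1-\frac{c}
{4}\right)\left(1-\frac{m}{4}\right)\geq0.91\,\frac{c}{m}\left(1-\frac{m}
{4}\right).
\]

Suppose first that $m\leq4/7$. Since $d\leq m$, we have $\beta\leq4d/3$, and so
\[
\beta(1-x)\leq\frac{4c}{3}\cdot\frac{(1+\alpha)^{2}}{4\alpha}=\frac{4c}
{3m}\cdot\frac{(7-2m)^{2}}{140(1-m)}<0.77\,\frac{c}{m}<\xi.
\]

Suppose now that $m\geq4/7$, so that $\alpha\leq1.05$. Put
\[
\gamma=\frac{\alpha c}{4+c}+\frac{\alpha c}{1-c}\leq0.62\,\alpha<1.
\]
Substituting $d=c(1+\alpha x)$ in the bound on $\beta$, we find that
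\[
\beta\leq\frac{c(1+c/4)}{2(1-c)}\cdot\frac{1+\alpha x}{1-\gamma x}
\leq0.84\,c\,\frac{1+\alpha x}{1-\gamma x}.
\]
Since $1-x\leq(1-\gamma x)(1-(1-\gamma)x)$, it follows that
\[
\beta(1-x)\leq0.84\,c\,\big(1+(\alpha+\gamma-1)x\big)\leq c\max\left\{
0.84,\ 1.91\,\frac{1-m}{m}\right\}.
\]
On the other hand, $c\leq0.35$ gives
\[
\xi+\frac{m}{16}\geq c\left(\frac{0.91}{m}-0.23+0.178\,m\right).
\]
The last bracket decreases on $(0,1]$, so it is at least $0.858$. It exceeds
$1.91(1-m)/m$ by $1.68+0.178\,m-1/m$, which is positive for $m\geq4/7$. This
proves (\ref{goal}), the Claim and the lemma.
\end{proof}

We now turn to graphs. Let $G$ have order $n$ and $\delta(G)\geq(1-1/r)n$. Give
every vertex weight $r/n$, and write $\mu(W)=r|W|/n$ for the weight of a set
$W$. The \emph{non-neighbours} of $v$ are the vertices of
$V(G)\setminus\Gamma(v)$, including $v$ itself. Their weight is $1-\sigma(v)$,
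where $\sigma(v)\geq0$. For a clique $S$, let $\dd(S)$ be the weight of the
common neighbours of its vertices, and let $c(S)$ be the weight of their common
non-neighbours. For an edge $e$, let $j(e)$ be $(r/n)^{r-1}$ times the number
of $(r+1)$-cliques containing $e$. By Tur\'{a}n's theorem, $G$ has an
$(r+1)$-clique unless $G=T_{r}(n)$.\medskip

\begin{proof}[Proof of Theorem \ref{th1}.]
Here $r=3$. Assume that $G\neq T_{3}(n)$ and that $j(e)\leq7/24$ for every edge
$e$. We must show that $G=P_{3}(n)$.

For an edge $e=uv$ and a triangle $T$, put
\[
y(e)=c(e)+\frac{\sigma(u)+\sigma(v)}{3},\qquad Y(T)=\sum_{e\subset T}y(e).
\]
By inclusion and exclusion,
\begin{align}
\dd(e) &=1+c(e)+\sigma(u)+\sigma(v)\geq1+y(e),\label{de}\\
\dd(T) &=Y(T)-c(T)+\frac{1}{3}\sum_{v\in T}\sigma(v).\label{dt}
\end{align}
Also $c(T)\leq y(e)$ for $e\subset T$. So Lemma \ref{le1} applies to the three
numbers $y(e)$, with $c=c(T)$ and $z=\dd(T)$.

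Put $W(T)=Y(T)-\frac{3}{2}c(T)-\frac{1}{2}$. Let $K$ be a $4$-clique, and let
$\nu_{a}$ be the weight of the vertices with exactly $a$ non-neighbours in $K$.
From $\sum\nu_{a}=3$ and $\sum a\nu_{a}=4-\sum_{v\in K}\sigma(v)$ we get
\[
\sum_{v\in K}\sigma(v)+\nu_{2}+2\nu_{3}+3\nu_{4}=1+\nu_{0}.
\]
Moreover, $\sum_{e\subset K}c(e)=\nu_{2}+3\nu_{3}+6\nu_{4}$ and
$\sum_{T\subset K}c(T)=\nu_{3}+4\nu_{4}$. Consequently,
\begin{equation}
\sum_{T\subset K}W(T)=2\sum_{v\in K}\sigma(v)+2\nu_{2}+\frac{9}{2}\nu_{3}
+6\nu_{4}-2=2\nu_{0}+\frac{\nu_{3}}{2}\geq0.\label{k4}
\end{equation}

For every edge $e$ we have $(3/n)\sum_{T\supset e}\dd(T)=2j(e)$ and
$(3/n)\sum_{T\supset e}1=\dd(e)$. Using (\ref{de}), then Lemma \ref{le1}, and
then (\ref{k4}), we obtain
\begin{align*}
0 &\geq\sum_{e}\varphi(y(e))\left(2j(e)-\frac{7}{12}\right)\\
&\geq\frac{3}{n}\sum_{T}\sum_{e\subset T}\varphi(y(e))\left(\dd(T)-\frac
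{7}{12(1+y(e))}\right)\\
&\geq\frac{5}{7}\cdot\frac{3}{n}\sum_{T}\dd(T)W(T)=\frac{5}{7}\left(\frac{3}
{n}\right)^{2}\sum_{K}\sum_{T\subset K}W(T)\geq0.
\end{align*}
Thus equality holds throughout. By (\ref{k4}), $\nu_{0}=0$ for every $K$, so
$G$ is $K_{5}$-free. Call a triangle $T$ \emph{good} if $\dd(T)=1/2$, $c(T)=0$
and $y=1/6$ on its edges. By Lemma \ref{le1}, any other triangle has $\dd(T)=0$
and $y=0$ on its edges. By (\ref{dt}), $\sigma$ vanishes on the vertices of a
good triangle. We identify $G$ in three steps.\medskip

\textbf{Claim 1.} \emph{Every vertex $v$ lies in a $4$-clique and has
$\sigma(v)=0$, every edge $e$ has $c(e)=1/6$, and every triangle is
good.}\medskip

\textbf{Claim 2.} \emph{The graph $G$ has four colour classes
$V_{1},\ldots,V_{4}$ of weight $3/4$, and the non-neighbours of any vertex in
any class other than its own have weight $1/12$.}\medskip

\textbf{Claim 3.} $G=P_{3}(n)$.\medskip

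\textbf{Proof of Claim 1.} The triangles of a $4$-clique have $\dd>0$, so they
are good. Hence no vertex has three non-neighbours in a $4$-clique. Note also
that a triangle sharing an edge with a good triangle is good.

Any vertex $v$ is joined to two vertices of a fixed $4$-clique. So $v$ lies in
a good triangle, and therefore in a $4$-clique $K$. A neighbour $v^{\prime}$ of
$v$ is joined to a second vertex of $K$, so $vv^{\prime}$ lies in a good
triangle. The claim follows.\hfill$\square$\medskip

\textbf{Proof of Claim 2.} The common neighbourhood of an edge has weight $7/6$
and induces a triangle-free graph in which every neighbourhood has weight
$1/2$. Since $3/7>2/5$, Fact \ref{aes} shows that this graph is bipartite. It
is regular, so in any bipartition both sides have weight $7/12$.

Fix a $4$-clique $\{v_{1},\ldots,v_{4}\}$. Let $A_{i}$ be the set of vertices
whose only non-neighbour in it is $v_{i}$, and let $B_{ik}$ be the set of those
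whose non-neighbours in it are exactly $v_{i}$ and $v_{k}$. These sets
partition $V(G)$, and $\mu(A_{i})=1/2$, $\mu(B_{ik})=1/6$. The set
$A_{i}\cup A_{k}\cup B_{ik}$ is the common neighbourhood of an edge. As $v_{k}$
is joined to all of $A_{i}$, and $v_{i}\in A_{i}$ to all of $A_{k}$, the sets
$A_{i}$ and $A_{k}$ lie on opposite sides of it. So each side contains a part
of $B_{ik}$ of weight $1/12$.

Let $V_{i}$ consist of $A_{i}$ and the three such parts lying on the side of
$A_{i}$. Then $\mu(V_{i})=3/4$. Any two vertices of $V_{i}$ have all of $A_{i}$
among their common non-neighbours, so by Claim 1 they are not adjacent.

Finally, let $u\in V_{i}$ and $k\neq i$. Take a $4$-clique containing $u$, and
its edge that avoids $V_{i}\cup V_{k}$. The common neighbourhood of this edge
meets $V_{k}$ in a set of weight $7/12$, in which the neighbours of $u$ have
weight $1/2$. So the non-neighbours of $u$ in $V_{k}$ have weight at least
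$1/12$. Their total weight outside $V_{i}$ is $1/4$, so equality holds for each
$k$.\hfill$\square$\medskip

\textbf{Proof of Claim 3.} By Claim 2, the ends of an edge have common
non-neighbours of weight $1/6$ in their own two classes, and so by Claim 1 they
have none elsewhere. Thus, if $x,u,v$ lie in three different classes and $x$ is
adjacent to neither $u$ nor $v$, then $u$ and $v$ are not adjacent.

Given $x\in V_{1}$, let $C_{k}$ be its set of non-neighbours in $V_{k}$, for
$k=2,3,4$. There are no edges between these three sets. Choose $u\in C_{2}$,
and let $C_{1}$ be its set of non-neighbours in $V_{1}$. Looking from $u$, we
see that there are no edges between $C_{1}$ and $C_{3}\cup C_{4}$. Looking from
a vertex of $C_{3}$, we see that there are none between $C_{1}$ and $C_{2}$.

Hence $C_{1}\cup\cdots\cup C_{4}$ is an independent set containing $x$, and by
Claim 2 each of its vertices is joined to everything outside this set and its
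own class. So $V(G)$ splits into nine such sets, each meeting each class in
weight $1/12$. That is, $G=P_{3}(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}.]
Since $J_{r}\rightarrow\ee^{-3/2}$, we can choose $r_{0}$ so that, for
$r\geq r_{0}$,
\begin{equation}
J_{r}<0.236\qquad\text{and}\qquad\ee^{3/2}\left(1-\frac{\Delta_{0}^{3}}
{30000}\right)\leq\frac{1}{J_{r}}.\label{r0}
\end{equation}
Let $G\neq T_{r}(n)$ have colour classes $V_{1},\ldots,V_{r+1}$. We have to
find an edge with $j(e)\geq J_{r}$.

Write $b(u,k)=\mu(V_{k}\setminus\Gamma(u))$. For an edge $uv$ with
$u\in V_{i}$ and $v\in V_{k}$, define
\[
p_{uv}=b(u,k)+b(v,i)+\frac{\sigma(u)+\sigma(v)}{r}.
\]
Let $S$ be a clique, let $I$ be the set of indices of the classes it meets, and
let $p(S)$ be the sum of $p_{e}$ over its edges. For $u\in V_{i}$ we have
$1-\sigma(u)=\mu(V_{i})+\sum_{k\neq i}b(u,k)$. Summing over $u\in S$ and
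rearranging, we obtain
\[
\sum_{k\notin I}\Big(\mu(V_{k})-\sum_{u\in S}b(u,k)\Big)=r-|S|+p(S)+\frac
{r+1-|S|}{r}\sum_{u\in S}\sigma(u).
\]
The left-hand side is at most $\dd(S)$, and it vanishes if $|S|=r+1$. Hence
\begin{equation}
\dd(S)\geq r-|S|+p(S),\label{dS}
\end{equation}
and the restriction $p^{K}$ of $p$ to any $(r+1)$-clique $K$ is a probability
distribution. In particular, $p$ is not identically zero.

Fix an edge $e$ with $p_{e}>0$. Starting from $S_{2}=e$, obtain $S_{i+1}$ by
adding to $S_{i}$ a common neighbour chosen uniformly at random. By (\ref{dS}),
this process always reaches an $(r+1)$-clique. A given chain $(S_{i})$ occurs
with probability $(r/n)^{r-1}\prod_{i=2}^{r}\dd(S_{i})^{-1}$. These
probabilities add up to $1$, so (\ref{dS}) gives
\begin{equation}
1\leq\left(\frac{r}{n}\right)^{r-1}\sum_{K\supset e}Z_{e}(p^{K}),\label{greedy}
\end{equation}
where $K$ runs over $(r+1)$-cliques.

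If some edge has $p_{e}>0.35$, then (\ref{greedy}) and Lemma \ref{le2} give
\[
j(e)\geq\frac{p_{e}(1+p_{e})}{2}>0.236>J_{r},
\]
and we are done. Otherwise Lemmas \ref{le3} and \ref{le4}, together with
(\ref{r0}), show that $\Psi(p^{K})\leq1/J_{r}$ for every $K$. Multiplying
(\ref{greedy}) by $p_{e}$ and summing, we get
\[
\sum_{e}p_{e}\leq\left(\frac{r}{n}\right)^{r-1}\sum_{K}\Psi(p^{K})\leq\frac
{1}{J_{r}}\left(\frac{r}{n}\right)^{r-1}\sum_{K}\sum_{e\subset K}p_{e}=\frac
{1}{J_{r}}\sum_{e}p_{e}\,j(e).
\]
Therefore $j(e)\geq J_{r}$ for some edge $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}.]
As before, vertices have weight $r/n$. All inequalities below are strict, so
rounding may be ignored for large $n$. Put
\[
a=\frac{65}{64},\qquad b=\frac{r-6a}{r-5}=1-\frac{35}{32(r-5)}.
\]
Let $H$ be a balanced blow-up of $K_{6}\times K_{31}$ whose six colour classes
have weight $a$. Let $G$ be the join of $H$ and a complete $(r-5)$-partite
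graph with classes of weight $b$. Then $G$ is $(r+1)$-colourable. The number of
ordered pairs of equal or non-adjacent vertices, multiplied by $(r/n)^{2}$, is
\[
6a^{2}\cdot\frac{36}{31}+(r-5)b^{2}=r+\frac{912600}{126976}-\frac{115}
{16}+O\left(\frac{1}{r}\right).
\]
Since $912600/126976<7.1872<115/16$, this is less than $r$ when $r$ is large.
So $G$ has more than $(1-1/r)n^{2}/2\geq t_{r}(n)$ edges.

Every $(r+1)$-clique meets each colour class once. Hence an edge $e$ of $H$ has
\[
j(e)=\frac{29\cdot28\cdot27\cdot26}{31^{4}}\,a^{4}\,b^{r-5},
\]
which tends to $0.21997\ldots$ as $r\rightarrow\infty$. For an edge with one
end in $H$ this value is multiplied by $30a/(31b)$, and for an edge with no end
in $H$ by $30a^{2}/(31b^{2})$. Both factors are less than $1$ when $r$ is
large.
\end{proof}

We conjecture that (\ref{main}) holds for every $r\geq2$ and every graph
$G\neq T_{r}(n)$ with $\delta(G)\geq(1-1/r)n$. In our proof, colourability
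serves only to produce edge weights that satisfy (\ref{dS}) and add up to $1$
on each $(r+1)$-clique. We should also like to know whether $7/216$ is the best
constant for all graphs with more than $t_{3}(n)$ edges. By Theorem \ref{th3},
the analogous statement fails for large $r$.

\end{document}
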